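\documentclass{amsart}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[hidelinks]{hyperref}

\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\D}{\mathsf{D}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\HH}{H}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem*{thm*}{Theorem}
\newtheorem{prp}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{lem}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{con}[equation]{Construction}
\newtheorem{rmk}[equation]{Remark}

\title[Minimal flat cotorsion complexes and idempotents]{Minimal complexes of flat cotorsion modules\\ and idempotents}
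\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Over a commutative noetherian ring of finite Krull dimension, Nakamura and Thompson split each complex of flat cotorsion modules into a minimal part and a contractible part. We give a short proof of their theorem that starts from the definitions and is valid over any associative ring, which also answers a question of theirs. In addition, for commutative noetherian rings of arbitrary dimension, we recover their description of the minimal part by residue fields and the existence of minimal semi-flat-cotorsion replacements.
\end{abstract}

\maketitle

\section*{Introduction}
\noindent
Minimal injective resolutions, and minimal free resolutions over a local ring, have the property that a homotopy equivalence from the resolution to itself must be an isomorphism. Following Avramov and Martsinkovsky \cite{AM02}, any complex with this property is called \emph{minimal}. A complex of injective modules can always be made minimal by discarding a contractible direct summand; see Krause \cite[Proposition B.2]{Kra05}. Christensen and Thompson \cite{CT19} show that this fails for complexes of flat modules, already over $\ZZ$.

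The situation improves for flat modules that are also cotorsion. Over a commutative noetherian ring, Enochs \cite{Eno84} describes these as products, indexed by the prime ideals, of completions of free modules, and Thompson \cite{Tho19} uses this description to characterize their minimal complexes. When the ring has finite Krull dimension, Nakamura and Thompson \cite[Theorem 1.9 and Corollary 2.4]{NT20} prove that the desired decomposition exists. They lift bases from the residue field at each prime, assemble the resulting decompositions by induction on the dimension, and verify minimality by Thompson's criterion, which they reprove using cosupport. They ask in \cite[Question A.10]{NT20} whether the hypotheses on the ring can be dropped. Our aim is a simpler proof, and it turns out to need none of these hypotheses:

\begin{thm*}[See \ref{main} and \ref{residue}]
Over any ring, a complex $Y$ of flat cotorsion modules has a minimal subcomplex $Y'$ and a contractible subcomplex $Y''$ with $Y=Y'\oplus Y''$.
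\end{thm*}

The entire proof is in Section \ref{section_decompose}. For one component $d\colon M\to N$ of the differential, the maps $N\to M$ form a monoid with product $s+t-sdt$. The splitting of a short exact sequence shows that well-ordered direct systems in this monoid can always be prolonged, and the pigeonhole principle then produces an idempotent, from which the decomposition is read off. Apart from the definitions and exactness of direct limits, we use only that a direct limit of flat modules is flat. In particular, no structure theorem and no covers or envelopes are needed. The transfinite part of the argument descends from work of Enochs \cite{Eno81}, and the key lemma is close to a theorem of Guil Asensio and Herzog \cite{GH04}; see Remarks \ref{credit1} and \ref{credit2}.

In Section \ref{section_min}, we deduce the form of the theorem involving residue fields. In Section \ref{section_replace}, we use character duals in place of the \v{C}ech complexes of \cite[Construction 3.3]{NT20}, and obtain \cite[Theorem 3.4]{NT20} without its restriction on dimension:

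\begin{thm*}[See \ref{replacement}]
Over a commutative noetherian ring, each object of the derived category is isomorphic to a minimal semi-flat-cotorsion complex.
\end{thm*}
\begin{equation*}
  * \ \ * \ \ *
\end{equation*}
\noindent
In what follows, $A$ is an associative ring with identity and $R$ is a commutative noetherian ring. Modules are left modules, and complexes are indexed cohomologically with no boundedness assumed. An $A$-module $M$ is \emph{cotorsion} if $\Ext^1_A(F,M)=0$ whenever $F$ is flat. A \emph{homotopy} on a complex $Y$ is any family of homomorphisms $Y^{i+1}\to Y^i$, for $i\in\ZZ$, and $Y$ is \emph{contractible} if $1=d_Yt+td_Y$ for some homotopy $t$.

\section{Decomposing complexes by means of idempotents}\label{section_decompose}
\noindent
If homomorphisms $d\colon M\to N$ and $s\colon N\to M$ satisfy $sds=s$, then $d$ maps the direct summand $\im(sd)$ of $M$ isomorphically onto the direct summand $\im(ds)$ of $N$. In this section, we choose such an $s$ for each component of a differential, in such a way that removing these summands leaves a minimal complex.

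We begin with a lemma about an abstract monoid $S$. A \emph{direct system} in $S$, of length an ordinal $\lambda>0$, is a family $(g_{\beta\alpha})_{\alpha<\beta<\lambda}$ in $S$ with $g_{\gamma\beta}g_{\beta\alpha}=g_{\gamma\alpha}$ for $\alpha<\beta<\gamma<\lambda$. A \emph{cocone} on it is a family $(h_\alpha)_{\alpha<\lambda}$ in $S$ with $h_\beta g_{\beta\alpha}=h_\alpha$ for $\alpha<\beta<\lambda$. Given a cocone and any $c\in S$, setting $g_{\lambda\alpha}=ch_\alpha$ prolongs the system to one of length $\lambda+1$.

\begin{lem}\label{monoid}
Let $S$ be a monoid in which every direct system has a cocone. There is an idempotent $e\in S$ such that $e\in Sue$ for every $u\in S$.
\end{lem}

\begin{proof}
Call $f\in S$ \emph{stable} if $f\in Suf$ for every $u\in S$. If $f$ is stable, then so is $fy$ for any $y\in S$. Set $c(f)=f$ when $f$ is stable; otherwise, choose $c(f)\in S$ with $f\notin Sc(f)f$.

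Fix an infinite cardinal $\mu>|S\times S|$. We build a direct system of length $\mu+1$ by recursion: at stage $\beta$, where $0<\beta\leq\mu$, choose a cocone $(h_\alpha)_{\alpha<\beta}$ on the system of length $\beta$ built so far, and set
\[g_{\beta\alpha}=c(h_0)h_\alpha\quad\text{for }\alpha<\beta.\]
By the pigeonhole principle, there are $0<\alpha<\beta<\mu$ such that
\[g_{\alpha0}=g_{\beta0}\qquad\text{and}\qquad g_{\mu\alpha}=g_{\mu\beta}.\]
We show that $e=g_{\beta\alpha}$ is a stable idempotent. For the cocone chosen at stage $\beta$, the first equality gives
\[h_0=h_\alpha g_{\alpha0}=h_\alpha g_{\beta0}=h_\alpha c(h_0)h_0.\]
By the choice of $c(h_0)$, the element $h_0$ must be stable, and hence so is $e=h_0h_\alpha$. The second equality says that $ue=u$ for $u=g_{\mu\beta}$. Stability provides $x\in S$ with $e=xue$. Thus $e=xu$, and $e^2=xue=e$.
\end{proof}

\begin{rmk}\label{credit1}
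Prolonging a direct system until cardinality forces it to stabilize is the method by which Enochs obtains covers from precovers; see \cite{Eno81} and \cite[\S 2.2]{Xu96}. The conclusion of Lemma \ref{monoid} says that $S$ has a minimal left ideal generated by an idempotent. For compact semigroups this is classical, and goes back to Numakura \cite{Num52} and Ellis \cite{Ell58}.
\end{rmk}

The next lemma is the only step of the proof that uses the flat and cotorsion hypotheses.

\begin{lem}\label{onemap}
Let $d\colon M\to N$ be a homomorphism of $A$-modules, with $M$ cotorsion and $N$ flat. There is a homomorphism $s\colon N\to M$ such that:
\begin{enumerate}
\item[$(1)$] $sds=s$.
\item[$(2)$] For each $u\in\Hom_A(N,M)$, there is an $x\in\Hom_A(N,M)$ such that $(1-xd)(1-ud)$ restricts to the identity on $\ker(sd)$.
\end{enumerate}
\end{lem}

\begin{proof}
For $s\in\Hom_A(N,M)$, set
\[\sigma(s)=\begin{bmatrix}1&s\\0&1-ds\end{bmatrix}\in\End_A(M\oplus N).\]
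We have $\sigma(0)=1$ and $\sigma(s)\sigma(t)=\sigma(s+t-sdt)$, so these matrices form a monoid $S$. Note that an element of $S$ is determined by its first row.

Let $(g_{\beta\alpha})$ be a direct system in $S$, and regard it as a direct system of copies of $M\oplus N$, with limit $L$ and canonical maps $j_\alpha\colon M\oplus N\to L$. Each $g_{\beta\alpha}$ is the identity on $M$, so there is an exact sequence
\begin{equation}\label{limit}
0\longrightarrow M\longrightarrow L\longrightarrow F\longrightarrow 0,
\end{equation}
where $F$ is a direct limit of copies of $N$. As $F$ is flat and $M$ is cotorsion, there is a retraction $r\colon L\to M$. Write $rj_\alpha=\begin{bmatrix}1&s_\alpha\end{bmatrix}$. Since $rj_\beta g_{\beta\alpha}=rj_\alpha$, the elements $\sigma(s_\beta)g_{\beta\alpha}$ and $\sigma(s_\alpha)$ of $S$ have the same first row. Hence $(\sigma(s_\alpha))$ is a cocone.

Let $\sigma(s)$ be the idempotent given by Lemma \ref{monoid}. Idempotence means $2s-sds=s$, which is (1). For each $u$, there is an $x$ with $\sigma(x)\sigma(u)\sigma(s)=\sigma(s)$. The map $S\to\End_A(M)$ given by $\sigma(t)\mapsto 1-td$ is multiplicative, so
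\[(1-xd)(1-ud)(1-sd)=1-sd,\]
and (2) follows.
\end{proof}

What remains is a calculation using $d^2=0$.

\begin{thm}\label{main}
A complex $Y$ of flat cotorsion $A$-modules has a minimal subcomplex $Y'$ and a contractible subcomplex $Y''$ with $Y=Y'\oplus Y''$, and such that $1-ud_{Y'}$ is invertible for every homotopy $u$ on $Y'$.
\end{thm}

\begin{proof}
Write $d=d_Y$, and let $s$ be the homotopy obtained by applying Lemma \ref{onemap} to each $d^i\colon Y^i\to Y^{i+1}$. Set $t=s(1-sd)$. From $d^2=0$ and $sds=s$ we get
\[td=sd,\qquad tdt=t,\qquad t^2=0.\]
Thus $td$ and $dt$ are orthogonal idempotents, and $\pi=td+dt$ is an idempotent chain map. Hence $Y=Y'\oplus Y''$ for $Y'=\ker\pi$ and $Y''=\im\pi$, and $Y''$ is contractible because $\pi$ is null-homotopic. Moreover, $sd\pi=sd$ yields $Y'\subseteq\ker(sd)$.

Write $\partial=d_{Y'}$, and let $\iota\colon Y'\to Y$ and $\rho\colon Y\to Y'$ be the inclusion and the projection. Let $u$ be a homotopy on $Y'$. Lemma \ref{onemap}(2), applied to the components of $\iota u\rho$, gives a homotopy $x$ on $Y$ with $(1-xd)(1-\iota u\rho d)\iota=\iota$. Composing with $\rho$, we obtain
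\[(1-\rho x\iota\partial)(1-u\partial)=1.\]
The maps of the form $1-u\partial$ therefore constitute a monoid in which every element has a left inverse, that is, a group. So $1-u\partial$ is invertible. Then $1-\partial u$ has the inverse $1+\partial(1-u\partial)^{-1}u$, and hence
\[1-u\partial-\partial u=(1-u\partial)(1-\partial u)\]
is invertible too. Finally, if $f\colon Y'\to Y'$ has a homotopy inverse $g$, then $fg$ and $gf$ both have this form, so $f$ is an isomorphism. Thus $Y'$ is minimal.
\end{proof}

\begin{rmk}\label{credit2}
By a theorem of Guil Asensio and Herzog \cite{GH04}, see also \cite[Lemma 5.1]{GKS15}, the endomorphism ring of a flat cotorsion module is von Neumann regular modulo its Jacobson radical, and idempotents lift modulo the radical. When $M$ and $N$ are both flat cotorsion, Lemma \ref{onemap} can be deduced from this theorem applied to $M\oplus N$; what we contribute in that case is the direct proof. The passage from $s$ to a homotopy $t$ with $t^2=0$ is a familiar normalization in homological perturbation theory; see \cite{LS87}.

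Over $R$ there is another route to the decomposition. Flat cotorsion $R$-modules are pure-injective \cite[Lemma 3.2.3]{Xu96}, and pure-injective modules correspond to the injective objects of a functor category \cite{JL89}, to which \cite[Proposition B.2]{Kra05} applies. The work then lies in that correspondence and in the existence of injective envelopes of functors. The proof above requires neither. It also applies as it stands to complexes of pure-injective $A$-modules, and so to complexes of injective ones: the sequence \eqref{limit} is a direct limit of split sequences, hence it splits when $M$ is pure-injective.
\end{rmk}

\section{Minimality criteria and residue fields}\label{section_min}
\noindent
In \cite[Theorem 1.9]{NT20}, the summand $Y'$ is described by a condition involving the residue fields $\kappa(\fp)=R_\fp/\fp R_\fp$. We now recover this description from Theorem \ref{main}. The first step holds over any ring; compare \cite[Theorem 3.5]{Tho19} and \cite[Theorem 2.3]{NT20}.

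\begin{prp}\label{criteria}
For a complex $Y$ of flat cotorsion $A$-modules, the following are equivalent:
\begin{enumerate}
\item[$(1)$] $Y$ is minimal.
\item[$(2)$] $Y$ has no nonzero contractible direct summand.
\item[$(3)$] $1-ud_Y$ is invertible for every homotopy $u$ on $Y$.
\end{enumerate}
\end{prp}

\begin{proof}
The projection along a contractible direct summand is a homotopy equivalence $Y\to Y$, so (1) implies (2). If (2) holds, then $Y=Y'$ in Theorem \ref{main}, which gives (3). The end of the proof of that theorem shows that (3) implies (1).
\end{proof}

Set $(-)^+=\Hom_\ZZ(-,\QQ/\ZZ)$. Here and in the next section we use some textbook facts about $R$-modules; see \cite[\S\S 3.2 and 5.3]{EJ00}. The functor $(-)^+$ is exact, takes values in cotorsion modules, and sends flat modules to injective ones and injective modules to flat ones. The biduality map $M\to M^{++}$ is a pure monomorphism. A pure monomorphism into a flat module has flat cokernel. Finally, the flat modules and the cotorsion modules are each closed under products.

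\begin{lem}\label{pure}
Let $\fp\in\Spec R$, let $N$ be a flat cotorsion $R$-module, and set $T=\Hom_R(R_\fp,N)$. Every $\psi\in T\setminus\fp T$ is a pure monomorphism $R_\fp\to N$.
\end{lem}

\begin{proof}
We first show that evaluation at $1$ is a split monomorphism $T\to N$. The module $E=N^+$ is injective, so by Matlis \cite{Mat58} it is a direct sum of injective hulls $E(R/\fq)$ with $\fq\in\Spec R$. Localization at $\fp$ leaves such a summand unchanged if $\fq\subseteq\fp$ and annihilates it otherwise. Thus $E\to E_\fp$ is a split epimorphism, and its dual, the evaluation map $\Hom_R(R_\fp,N^{++})\to N^{++}$, is a split monomorphism. The embedding $N\to N^{++}$ has flat cokernel, so it splits, and the assertion for $N$ follows by naturality.

In particular, the $R_\fp$-module $T$ is flat, hence a direct limit of finitely generated free $R_\fp$-modules $T_j$; see \cite{Laz69}. An element of $T_j$ that maps to $\psi$ lies outside $\fp T_j$, and so is part of a basis. The map $R_\fp\to T$ given by $r\mapsto r\psi$ is therefore a direct limit of split monomorphisms, and thus a pure monomorphism. Its composite with $T\to N$ is $\psi$.
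\end{proof}

\begin{cor}\label{residue}
Let $Y$ be a minimal complex of flat cotorsion $R$-modules. The differential of $\kappa(\fp)\otimes_R\Hom_R(R_\fp,Y)$ vanishes for all $\fp\in\Spec R$.
\end{cor}

\begin{proof}
Otherwise, there is a homomorphism $\varphi\colon R_\fp\to Y^i$, for some $\fp$ and $i$, such that $d^i\varphi\notin\fp\Hom_R(R_\fp,Y^{i+1})$. By Lemma \ref{pure}, the map $d^i\varphi$ is injective with flat cokernel. As $Y^i$ is cotorsion, there is a homomorphism $u\colon Y^{i+1}\to Y^i$ with $ud^i\varphi=\varphi$. Then $(1-ud^i)\varphi=0$ and $\varphi\neq0$, contrary to Proposition \ref{criteria}.
\end{proof}

Applied to the complex $Y'$ of Theorem \ref{main}, this gives \cite[Theorem 1.9]{NT20} with no condition on the cosupports of the modules $Y^i$.

\section{Semi-flat-cotorsion replacements from character duals}\label{section_replace}
\noindent
We turn to the derived category $\D(R)$, using the terminology of \cite{NT20}. An $R$-complex $G$ is \emph{pure acyclic} if $L\otimes_RG$ is acyclic for all $R$-modules $L$. A complex $F$ of flat modules is \emph{semi-flat} if $Q\otimes_RF$ is acyclic for all acyclic complexes $Q$. A complex $C$ of cotorsion modules is \emph{semi-cotorsion} if $\Hom_R(G,C)$ is acyclic for all pure acyclic complexes $G$ of flat modules. A complex with the last two properties is \emph{semi-flat-cotorsion}. Two standard observations will be needed.

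\begin{rmk}\label{standard}
(1) If $G$ is pure acyclic, then $Q\otimes_RG$ is acyclic for every complex $Q$. For bounded $Q$ this follows by induction on the number of nonzero terms, and any complex is the directed union of its bounded subcomplexes.

(2) Let $\cdots\to X_1\to X_0$ be degreewise surjective chain maps, each inducing zero in cohomology. Then $\varprojlim X_n$ is acyclic, since the outer terms vanish in the exact sequence
\[0\to{\varprojlim}^1\HH^{i-1}(X_n)\to\HH^i(\varprojlim X_n)\to\varprojlim\HH^i(X_n)\to0\]
of \cite[Theorem 3.5.8]{Wei94}.
\end{rmk}

The tower below is an Adams resolution, see \cite{Chr98}; the use of inverse limits to resolve unbounded complexes is due to Spaltenstein \cite{Spa88}.

\begin{con}\label{tower}
Let $F$ be a complex of flat $R$-modules. Set $P_0=F$ and $P_{n+1}=\cone(\delta_n)[-1]$, where $\delta_n\colon P_n\to P_n^{++}$ is the biduality map. We obtain degreewise split exact sequences of complexes of flat modules
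\begin{equation}\label{step}
0\longrightarrow P_n^{++}[-1]\longrightarrow P_{n+1}\longrightarrow P_n\longrightarrow0.
\end{equation}
Set $P=\varprojlim P_n$ and $K=\ker(P\to F)$. The sequence
\begin{equation}\label{KPF}
0\longrightarrow K\longrightarrow P\longrightarrow F\longrightarrow0
\end{equation}
is degreewise split exact, and each $K^i=\prod_{n\geq0}(P_n^{i-1})^{++}$ is flat cotorsion.
\end{con}

\begin{lem}\label{towerlemma}
In Construction \ref{tower}, the complex $P$ is pure acyclic and $K$ is semi-cotorsion.
\end{lem}

\begin{proof}
Let $L$ be a finitely generated $R$-module. A finite presentation of $L$ identifies $L\otimes_R\delta_n$ with the biduality map of $L\otimes_RP_n$, which is injective in cohomology because $(-)^{++}$ is exact. The long exact sequence of the cone now shows that $L\otimes_RP_{n+1}\to L\otimes_RP_n$ is zero in cohomology. As $L\otimes_R-$ commutes with products, we have $L\otimes_RP\cong\varprojlim(L\otimes_RP_n)$, and this is acyclic by Remark \ref{standard}(2). Taking direct limits in $L$ shows that $P$ is pure acyclic.

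Next let $G$ be pure acyclic, and set $K_n=\ker(P_n\to F)$. The complex $\Hom_R(G,P_n^{++})\cong(P_n^+\otimes_RG)^+$ is acyclic by Remark \ref{standard}(1). We have $K_0=0$, and by \eqref{step} the map $K_{n+1}\to K_n$ is a degreewise split surjection with kernel $P_n^{++}[-1]$. Hence each $\Hom_R(G,K_n)$ is acyclic by induction, and Remark \ref{standard}(2) shows that $\Hom_R(G,K)\cong\varprojlim\Hom_R(G,K_n)$ is acyclic.
\end{proof}

\begin{thm}\label{replacement}
Each $R$-complex $X$ is isomorphic in $\D(R)$ to a minimal semi-flat-cotorsion complex.
\end{thm}

\begin{proof}
There is a quasi-isomorphism $F\to X$ with $F$ semi-flat; see \cite{AF91,Spa88}. Apply Construction \ref{tower} to $F$. By Lemma \ref{towerlemma} and Remark \ref{standard}(1), the complex $P$ is acyclic and semi-flat. It follows from \eqref{KPF} that $Y=K[1]$ is semi-flat and isomorphic to $X$ in $\D(R)$, and it is semi-cotorsion by Lemma \ref{towerlemma}. The minimal direct summand $Y'$ given by Theorem \ref{main} inherits all three properties, as its complement is contractible.
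\end{proof}

\begin{rmk}
Theorem \ref{replacement} extends to an arbitrary ring $A$ at the cost of one citation. By work of Gillespie \cite[Corollary 4.10]{Gil04}, see also \cite{YL11}, each $A$-complex $F$ embeds in a semi-cotorsion complex $Y$ such that $Y/F$ is a pure acyclic complex of flat modules. As observed in \cite[Theorem A.6]{NT20}, the complex $Y$ is semi-flat if $F$ is. Theorem \ref{main} then applies to $Y$ as above.
\end{rmk}

\end{document}
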